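\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title{On the Worst-Case Convergence Time of Equal-Neighbor Averaging over Time-Varying Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In equal-neighbor averaging, every agent repeatedly replaces its value by the mean over its neighborhood. We consider $N$ agents on an undirected network that changes arbitrarily with time but is jointly connected over windows of $B$ steps. Even for $B=1$, the known bounds place the worst-case convergence time only between $2^{\Omega(N)}$ and $N^{O(N)}$. In this work, we close this gap and find that neither bound is tight. For every fixed $B$, the worst-case convergence time is $(\log^*N)^{(1/2+o(1))NB}$, where $\log^*$ is the iterated logarithm. It is further established that the worst-case hitting and cover times of the associated simple random walk are $(\log^*N)^{(1+o(1))NB}$. The analysis shows that one agent can be reused about $\log^*N$ times to suppress the influence of others, and that no choice of graphs can do essentially better.
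\end{abstract}

\section{Introduction}
Distributed averaging allows a collection of agents to reach agreement through local exchanges. In its simplest form, each agent gives the same weight to itself and to each of its current neighbors. This rule is the linearization of the flocking model of \cite{Vicsek} studied in \cite{JLM}, and it is a special case of the agreement algorithm of \cite{TBA}. Its matrices are also the transition matrices of the simple random walk on a dynamic graph with self-loops \cite{AKL}. The agents are known to agree in the limit whenever the graphs are jointly connected over windows of some bounded length $B$.

In previous works, the time needed for agreement among $N$ agents was shown to be polynomial in $N$ when the graph is fixed \cite{LO,OT09} or when the node degrees do not change \cite{OT13}. Corresponding results for random walks appear in \cite{SZ,SS}. Much less is known once the degrees fluctuate. The classical convergence proofs give the upper bound $O(N^{NB})$ (see \cite{OT13}), and the $s$-energy bound of \cite{Chazelle} gives $B\,N^{O(N)}$. In the other direction, an example of Cao, Spielman, and Morse, analyzed in \cite{OT13}, takes time $2^{\Omega(N)}$. Avin, Kouck\'y, and Lotker \cite{AKL} obtained the same two orders for the random walk: on connected dynamic graphs, the cover time is at most $N^{O(N)}$, and the hitting time can be $2^{\Omega(N)}$. To our knowledge, it has remained open whether either problem is singly exponential.

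We shall determine the worst case for both problems, including the leading constant in the exponent. For fixed $B$, the convergence time is $(\log^*N)^{(1/2+o(1))NB}$, while the hitting and cover times are $(\log^*N)^{(1+o(1))NB}$. The worst case therefore exceeds $C^N$ for every constant $C$. The exponent $NB$ in the classical bound has the right order, but its base $N$ should be replaced by $\log^*N$.

The difficulty in the analysis is that no weighted average is conserved when the degrees change. We work instead with the logarithms of the values and follow a moving threshold, called a front. The nodes on one side of a front lose value quickly only if they have many neighbors on the other side. An induction over at most $\log^*N$ scales bounds the average number of such neighbors. We then show that a randomly placed front gains a node in almost every window. For the lower bound, we start from the rotating star used in \cite{AKL,OT13}, which halves values at every step. We add a subnetwork that divides them by almost $\log^*N$ at every step while consuming few nodes.

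The paper is organized as follows. Section II describes the model. Section III introduces fronts and bounds their boundaries, and Section IV uses this bound to show that influence spreads. Section V constructs slow networks. The results are combined in Section VI.

\section{Equal-Neighbor Averaging}
Consider undirected graphs $G_0,G_1,\ldots$ on the nodes $\{1,\ldots,N\}$. The neighborhood of node $k$ in $G_t$ is denoted by $\mathcal N_{k,t}$, and every node counts as its own neighbor. Step $t$ takes the network from time $t$ to time $t+1$ according to
\begin{equation}\label{eq:rule}
\boxed{x_k(t+1)=\frac{1}{|\mathcal N_{k,t}|}\sum_{l\in\mathcal N_{k,t}}x_l(t)}
\end{equation}
We also write this as $x(t+1)=P_tx(t)$. A \emph{window} consists of the steps $iB,\ldots,(i+1)B-1$ for some integer $i\ge0$. The sequence is \emph{$B$-connected} if the union of the graphs in each window is connected. Under (\ref{eq:rule}), the smallest value never decreases and the largest never increases. Their difference is denoted by $\operatorname{osc}x(t)$.

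We use three measures of performance, each taken in the worst case over all $B$-connected sequences. The \emph{convergence time} $T_{\rm con}(N,B)$ is the smallest $t$ that guarantees $\operatorname{osc}x(t)\le\frac12\operatorname{osc}x(0)$ for all $x(0)$. The other two concern the random walk that moves at step $t$ from its current node $k$ to a uniformly chosen member of $\mathcal N_{k,t}$. The graphs are fixed in advance and do not depend on the walk. The \emph{hitting time} $T_{\rm hit}(N,B)$ is the supremum of the expected time to reach one given node from another. The \emph{cover time} $T_{\rm cov}(N,B)$ is the supremum of the expected time to visit all nodes.

All logarithms are natural, and $\log^*N$ is the number of times the logarithm must be applied to $N$ to obtain a number that is at most one. In Sections III and IV, we fix a trajectory of (\ref{eq:rule}) with $x(0)\ge0$, set
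\[
K\triangleq\log^*N,
\]
and assume that $K$ exceeds a sufficiently large absolute constant.

\section{Fronts and Their Boundaries}
The results of this section hold without any connectivity assumption.

\subsection{Depths and Sparse Levels}
Define the \emph{depth} of node $k$ and the set of nodes of depth at most $h$ by
\[
y_k(t)\triangleq-\log x_k(t)\in(-\infty,\infty],\qquad S_t(h)\triangleq\{k:y_k(t)\le h\}.
\]
Suppose that, at step $t$, node $u$ has $c\ge1$ neighbors in $S_t(h)$ and at most $d$ neighbors outside it. Since $c/(c+d)\ge1/(1+d)$, we obtain from (\ref{eq:rule}) that
\begin{equation}\label{eq:basic}
\boxed{y_u(t+1)\le h+\log(1+d)}
\end{equation}
For $\theta>0$, we call a level $h\in\mathbb R$ \emph{$\theta$-sparse at time $t$} if
\[
|S_t(h+r)\setminus S_t(h)|\le\theta r\quad\text{for all }r\ge0.
\]
The next statement is a discrete form of the rising sun lemma of F.~Riesz \cite{Riesz}.

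\begin{lem}[Sparse levels]\label{lem:sparse}
Fix $t$ and $\theta$. To every $h$ one can assign a $\theta$-sparse level $h^+\ge h$, equal to $h$ when $h$ is $\theta$-sparse, such that
\begin{equation}\label{eq:plus}
h^+-h\le|S_t(h^+)\setminus S_t(h)|/\theta.
\end{equation}
The levels that are not $\theta$-sparse have Lebesgue measure at most $N/\theta$.
\end{lem}
\begin{proof}
Let $h^+$ be the smallest maximizer of $z\mapsto|S_t(z)|-\theta z$ on $[h,\infty)$. It exists, and it is either $h$ or the depth of a node. Maximality gives the first assertion.

If $h\le h'\le h^+$, then $(h')^+=h^+$. Hence the non-sparse levels form finitely many intervals, one for each value of $h^+$, and the intervals $(h,h^+]$ that belong to different values of $h^+$ are disjoint. Adding (\ref{eq:plus}) over these values gives the second assertion.
\end{proof}

\subsection{Fronts}
A \emph{$\theta$-front} on the times $t_0,\ldots,t_1$ is a nondecreasing real sequence $H_t$ such that $H_t$ is $\theta$-sparse at time $t$ and the sets $S_t\triangleq S_t(H_t)$ satisfy $S_t\subseteq S_{t+1}$. For each step $t_0\le t<t_1$, let $m_t=|S_{t+1}\setminus S_t|$ be the number of nodes absorbed. Let $a_t$ be the number of nodes outside $S_t$ that have a neighbor in $S_t$. We write
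\[
w=t_1-t_0,\qquad m=\sum_tm_t,\qquad a=\sum_ta_t.
\]
Sparsity implies that, for $s\le t$ and $r\ge0$,
\begin{equation}\label{eq:count}
|S_t(H_t+r)\setminus S_s|\le\theta r+|S_t\setminus S_s|.
\end{equation}

Given a nondecreasing sequence $f_t$, called the floor, and a starting level $h\ge f_{t_0}$, the \emph{greedy $\theta$-front} is defined by
\begin{equation}\label{eq:greedy}
H_{t_0}=h^+,\qquad H_{t+1}=\big(\max\{H_t+\log(1+a_t),\,f_{t+1}\}\big)^+.
\end{equation}
Here the operation of Lemma \ref{lem:sparse} is applied at times $t_0$ and $t+1$, respectively. The sets $S_t$ are nested by (\ref{eq:basic}), so this is a $\theta$-front. By (\ref{eq:plus}), the difference $H_t-f_t$ grows by at most $\log(1+a_t)+m_t/\theta$ in step $t$. Therefore,
\begin{equation}\label{eq:offset}
0\le H_t-f_t\le h-f_{t_0}+\sum_{s=t_0}^{t-1}\log(1+a_s)+\frac{|S_t\setminus S_{t_0}(h)|}{\theta}.
\end{equation}

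\subsection{Size of the Boundary}
Our objective is to bound $a$. We introduce the increasing scales
\[
W_0=K,\qquad W_j=\exp(W_{j-1}/4),
\]
and let $J$ be the first index with $W_J\ge\log(N+1)$. Since $W_j/8\ge\exp(W_{j-1}/8)$, we have $J\le K$. Moreover, $W_J\le\max\{K,(N+1)^{1/4}\}\le N$.

Consider a $\theta$-front with $\theta\le3$. For $u\notin S_t$, let $d_t(u)$ be the number of neighbors of $u$ outside $S_t$ at step $t$. The pair $(u,t)$ is an \emph{$r$-contact} if $u\notin S_t$ and $u$ has a neighbor in $S_t(H_t+r)$. It is \emph{$j$-heavy} if $\log(1+d_t(u))>W_j$. We define
\[
E_j\triangleq\text{the number of $j$-heavy $W_j^3$-contacts},
\]
and note that $E_J=0$. By (\ref{eq:basic}), an $r$-contact that is not $j$-heavy satisfies
\begin{equation}\label{eq:land}
y_u(t+1)\le H_{t+1}+r+W_j.
\end{equation}
It then follows from (\ref{eq:count}) that
\begin{equation}\label{eq:light}
\#\{\text{$r$-contacts at step $t$ that are not $j$-heavy}\}\le3(r+W_j)+m_t.
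\end{equation}
Since $a$ is the number of $0$-contacts, the case $r=j=0$ gives
\begin{equation}\label{eq:base}
a\le E_0+3Kw+m.
\end{equation}
We say that property $\mathcal P(j,\theta)$ holds if every $\theta$-front, on every time interval, satisfies
\[
a\le3E_j+K^4(w+m+W_j).
\]
This property is preserved when $\theta$ is decreased, and $\mathcal P(0,3)$ holds by (\ref{eq:base}). The following result passes from one scale to the next.

\begin{lem}[Change of scale]\label{lem:scale}
Let $j\ge1$, $\theta\ge1$, $1/K\le\delta\le1$, and $\theta'=\theta+\delta\le3$. If $\mathcal P(j-1,\theta')$ holds, then every $\theta$-front satisfies
\begin{equation}\label{eq:scale}
E_{j-1}\le\Big(1+\frac1K\Big)E_j+\frac{900}{\delta}\,(w\log K+m+W_j).
\end{equation}
\end{lem}
\begin{proof}
We set
\[
W=W_j,\quad g=W_{j-1}=4\log W,\quad \Gamma=36/\delta,\quad \epsilon=K^{-6},\quad v=6\log K.
\]
Since $K\le g$ and $K$ is large, we have $g^3\le W$, $K^6\le W$, and $4\Gamma Wg\le W^3$. We shall also use $\log(1+z)\le v+\epsilon z$ for $z\ge0$.

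Call a contact \emph{medium} if it is $(j-1)$-heavy but not $j$-heavy. Because $g^3\le W$,
\begin{equation}\label{eq:split}
E_{j-1}\le E_j+\#\{\text{medium $W$-contacts}\}.
\end{equation}
Let $e_t$ be the contribution of step $t$ to $E_j$, and assign to this step the cost $c_t=v+2m_t+3\epsilon e_t$. A \emph{block} is a run of consecutive steps $s_0\le t<s_1$ with total cost at most $W$. It has at most $W$ steps, each with $m_t\le W$ and $e_t\le W^2$. Fix a block, and let $M(r)$ be the number of medium $r$-contacts in it. We claim that
\begin{equation}\label{eq:M}
M(2r)\le4\Gamma r\qquad\text{for }W\le r\le\Gamma Wg.
\end{equation}

\emph{Step 1: Reduction to a bound on final depths.} Let $t$ be a step of the block, and let $u\notin S_t$ satisfy $y_u(t)\le H_t+W^3$. The graph is undirected, so every neighbor of $u$ outside $S_t$ forms a $W^3$-contact. By (\ref{eq:light}),
\[
1+d_t(u)\le1+3(W^3+W)+m_t+e_t\le W^4=\exp(g).
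\]
This has two consequences within the block:
\begin{itemize}
\item[(i)] Every medium contact $(u,t)$ has $y_u(t)>H_t+W^3$.
\item[(ii)] If $y_u(t)\le H_t+\rho$ with $0\le\rho\le W^3$, then $y_u(t+1)\le H_{t+1}+\rho+g$.
\end{itemize}
Statement (ii) follows from (\ref{eq:basic}) when $u\notin S_t$, and from $S_t\subseteq S_{t+1}$ otherwise.

Now let $r$ be as in (\ref{eq:M}), and let $(u,t)$ be a medium $2r$-contact. By (\ref{eq:land}), $y_u(t+1)\le H_{t+1}+3r$. By (ii), the depth of $u$ exceeds the front by at most $3r+Wg\le W^3$ for the rest of the block. By (i), node $u$ has no later medium contact in the block. Thus $M(2r)$ counts distinct nodes outside $S_{s_0}$. If all of them satisfy
\begin{equation}\label{eq:final}
y_u(s_1)\le H_{s_1}+\Gamma r,
\end{equation}
then (\ref{eq:count}) gives $M(2r)\le3\Gamma r+W\le4\Gamma r$. When $r\ge Wg$, relation (\ref{eq:final}) holds because $3r+Wg\le\Gamma r$.

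\emph{Step 2: Passing from $\Gamma r$ to $r$.} Let $W\le r<Wg$, and assume that (\ref{eq:M}) holds with $\Gamma r$ in place of $r$. We prove (\ref{eq:final}) for every node $u$ with $y_u(s)\le H_s+3r$ at some time $s_0\le s\le s_1$.

Let $H'$ be the greedy $\theta'$-front on $s,\ldots,s_1$ with floor $H$ and starting level $H_s+3r$. Its sets $S'_t$ contain both $u$ and $S_t$. It suffices to show that $Q_t\triangleq H'_t-H_t\le\Gamma r$ for all $t$. Assume that this holds at all times before $t$, and let primes denote the quantities of $H'$ restricted to $s,\ldots,t$. Let $\bar m$ and $\bar e$ be the sums of $m_i$ and $e_i$ over the block. By (\ref{eq:count}),
\[
m'\le|S'_t\setminus S_s|\le\theta Q_t+\bar m.
\]
Every $g^3$-contact of $H'$ before time $t$ is a $2\Gamma r$-contact of $H$, and $2\Gamma r\le W^3$. If it is $(j-1)$-heavy for $H'$, then it is $(j-1)$-heavy for $H$, since $d'_i\le d_i$. Hence
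\[
E'_{j-1}\le M(2\Gamma r)+\bar e\le4\Gamma^2r+\bar e.
\]
Using (\ref{eq:offset}) and then $\mathcal P(j-1,\theta')$, we get
\begin{align*}
Q_t&\le3r+vw'+\epsilon a'+\frac{\theta}{\theta'}Q_t+\bar m\\
&\le3r+(vw'+2\bar m+3\epsilon\bar e)+12\epsilon\Gamma^2r+\frac{w'+g}{K^2}
+\Big(\frac{\theta}{\theta'}+\frac3{K^2}\Big)Q_t.
\end{align*}
The second term is at most the cost of the block, and therefore at most $r$. The third and fourth terms are also at most $r$ each. Moreover,
\[
1-\frac{\theta}{\theta'}-\frac3{K^2}\ge\frac\delta3-\frac3{K^2}\ge\frac\delta6.
\]
It follows that $Q_t\le36r/\delta=\Gamma r$. This proves (\ref{eq:final}), and hence (\ref{eq:M}) for $r$. Starting from the range $Wg\le r\le\Gamma Wg$ of Step 1, finitely many repetitions establish (\ref{eq:M}) in full.

\emph{Step 3: Adding over blocks.} Divide the steps of the front, from left to right, into maximal (possibly empty) blocks separated by single steps. A block and the separating step after it together cost more than $W$. There are thus at most $1+\sum_tc_t/W$ blocks, and no more separating steps than blocks. A block contains at most $4\Gamma W$ medium $W$-contacts by (\ref{eq:M}). A separating step $t$ contains at most $6W+m_t$ by (\ref{eq:light}). Since $4\Gamma+6\le150/\delta$, the total is at most
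\[
\frac{150}{\delta}\,(W+vw+2m+3\epsilon E_j)+m.
\]
We substitute into (\ref{eq:split}) and use $450\epsilon/\delta\le1/K$ to arrive at (\ref{eq:scale}).
\end{proof}

We apply Lemma \ref{lem:scale} in two passes. The first establishes its hypothesis at every scale, and the second gives the correct power of $K$.

\begin{lem}[Boundary of a front]\label{lem:boundary}
Every $1$-front satisfies
\begin{equation}\label{eq:boundary}
\boxed{a\le3000K\,(w\log K+2N)}
\end{equation}
\end{lem}
\begin{proof}
Suppose that a front satisfies (\ref{eq:scale}) at the scales $1,\ldots,j$ with the same $\delta$, where $j\le K$. Since $(1+1/K)^K<3$, iterating (\ref{eq:scale}) and using (\ref{eq:base}) gives
\begin{equation}\label{eq:iterate}
a\le3E_j+\frac{3000K}{\delta}\,(w\log K+m+W_j).
\end{equation}
Let $\theta_j=3-j/K$. We show by induction that $\mathcal P(j,\theta_j)$ holds for $0\le j\le J$. The case $j=0$ was noted above. If the property holds for all smaller indices, then $\mathcal P(i-1,\theta_{j-1})$ holds for $1\le i\le j$. Lemma \ref{lem:scale} then applies at these scales with $\theta=\theta_j$ and $\delta=1/K$. Relation (\ref{eq:iterate}) yields $\mathcal P(j,\theta_j)$, because $3000K^2\log K\le K^4$.

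In particular, $\mathcal P(j,2)$ holds for all $j\le J$. We may therefore use Lemma \ref{lem:scale} at the scales $1,\ldots,J$ with $\theta=\delta=1$. The result follows from (\ref{eq:iterate}), since $E_J=0$, $m\le N$, and $W_J\le N$.
\end{proof}

\section{Spread of Influence}
Lemma \ref{lem:boundary} and relation (\ref{eq:offset}) indicate that a front can keep its nodes while advancing by about $\log K$ per step. We now show that connectivity also forces it to absorb new nodes.

\subsection{Crossing of Levels}
A level $h$ is \emph{spanned} at step $t$ if an edge of $G_t$ joins $S_t(h)$ to its complement. It is \emph{crossed} if $S_{t+1}(h)\not\subseteq S_t(h)$. It is \emph{irregular} if it is spanned but not crossed.

\begin{lem}[Irregular levels]\label{lem:cross}
Let $q\ge8$, and let $I$ be an interval of length $q^2N$. At any step, the irregular levels in $I$ have measure at most $4|I|/q$.
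\end{lem}
\begin{proof}
Fix a step $t$. By Lemma \ref{lem:sparse}, the levels that are not $(1/q)$-sparse at time $t+1$ have measure at most $qN=|I|/q$. Let $Y$ be the set of the remaining irregular levels in $I$, and take $h\in Y$.

For $r\ge0$, let $D(r)$ be the number of nodes outside $S_t(h)$ that have a neighbor in $S_t(h+r)$. This function is nondecreasing and bounded, and $D(0)\ge1$. With $\rho=\sup\{r\ge0:D(r)\ge r\}$, we have
\[
D(\rho)\ge\max\{\rho,1\},\qquad D(r)<r\quad\text{for }r>\rho.
\]
The nodes counted by $D(\rho)$ have finite depths at time $t+1$. These depths exceed $h$, because $h$ is not crossed. Let $u$ be the deepest of these nodes, and write $y_u(t+1)=h+\lambda$. Sparsity gives $D(\rho)\le\lambda/q$, so that $\lambda\ge q$ and $\rho\le\lambda/8$. If $u$ has $d$ neighbors outside $S_t(h)$, then (\ref{eq:basic}) at level $h+\rho$ gives
\begin{equation}\label{eq:lambda}
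7\lambda/8\le\log(1+d)\le\log N.
\end{equation}
Suppose that $y_u(t)\le h+q\lambda$. Then $d\le D(q\lambda)<q\lambda\le\lambda^2$. This contradicts (\ref{eq:lambda}), since $\log(1+\lambda^2)<7\lambda/8$ for $\lambda\ge8$. Hence $y_u(t)>h+q\lambda$, and every level in $[h+\lambda,h+q\lambda]$ is crossed and lies outside $Y$.

Choose $h_1\in Y$ within distance one of $\inf Y$, and let $\lambda_1$ be its value of $\lambda$. The part of $Y$ up to $h_1+q\lambda_1$ has measure at most $1+\lambda_1\le2\lambda_1$. Remove this part and repeat. The resulting intervals $[h_i,h_i+q\lambda_i]$ are disjoint, and by (\ref{eq:lambda}) they lie in an interval of length $|I|+2q\log N$. The process therefore terminates, and
\[
|Y|\le2\sum_i\lambda_i\le2|I|/q+4\log N\le3|I|/q.\qedhere
\]
\end{proof}

\subsection{Lower Bound on the Values}
\begin{thm}[Spread of influence]\label{thm:spread}
Fix $B\ge1$ and $0<\eta<1$, and let $N$ be sufficiently large. Suppose that $x(0)\ge0$ and that $x_k(0)\ge1$ for all but at most $n$ nodes, where $n\le N-1$. Then, for every $B$-connected sequence,
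\begin{equation}\label{eq:spread}
\boxed{\min_kx_k(T)\ge(\log^*N)^{-(1+\eta)T},\qquad T=B\lceil n+\eta N\rceil}
\end{equation}
\end{thm}
\begin{proof}
Note that $\eta N\le T\le2BN$. We set
\[
q=20B/\eta,\qquad \ell=(\eta/4)\log K,\qquad V=\log K+2\ell.
\]
For $U\in[0,q^2N]$, let $f_t=U+Vt$. Let $H$ be the greedy $1$-front on $0,\ldots,T$ with floor $f$ and starting level $U$. The set $S_0$ is nonempty and misses at most $n$ nodes, so that $m\le n$.

We first show that the front usually coincides with its floor. Let
\[
Q_t=H_t-f_t,\qquad Z_t=\max\{Q_t+\log(1+a_t)-V,\,0\}.
\]
By (\ref{eq:greedy}), $H_{t+1}=(f_{t+1}+Z_t)^+$. Relation (\ref{eq:plus}) gives $Q_{t+1}\le Z_t+m_t$ and $Q_0+m\le N$. Since $\log(1+a_t)\le V-\ell+a_tK^{-1-\eta/4}$, we obtain
\[
Q_{t+1}\le Q_t+m_t+a_tK^{-1-\eta/4}-\ell\cdot\mathbf 1\{Z_t>0\}.
\]
By Lemma \ref{lem:boundary}, $aK^{-1-\eta/4}\le N$ for large $N$. Summing over $t$ shows that $Z_t>0$ at no more than $2N/\ell$ steps, whatever the value of $U$.

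Next, draw $U$ uniformly at random. By Lemmas \ref{lem:sparse} and \ref{lem:cross}, the probability that $f_t$ is not $1$-sparse at time $t$, or is irregular at step $t$, is at most $1/q^2+4/q\le5/q$. We may thus fix a value of $U$ for which this happens at no more than $5T/q\le\eta N/2$ steps.

Call step $t$ \emph{bad} if $H_t\ne f_t$ or if $f_t$ is irregular. We have $H_t=f_t$ whenever $f_t$ is $1$-sparse and either $t=0$ or $Z_{t-1}=0$. The number of bad steps is therefore at most $2N/\ell+\eta N/2$, which is less than $\eta N$ for large $N$.

There are $\lceil n+\eta N\rceil$ windows, and at most $n$ steps have $m_t>0$. Some window consequently has no bad step and no absorption. In this window, $S_t=S_t(f_t)$ is a constant nonempty set. If it missed a node, then $B$-connectivity would make $f_t$ spanned at some step of the window. That level would then be crossed, which would give $m_t>0$. Hence $S_t(f_t)$ contains all nodes for some $t<T$. The largest depth never increases, so that
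\[
\max_ky_k(T)\le q^2N+VT\le(1+\eta)T\log K
\]
for large $N$, where we used $T\ge\eta N$.
\end{proof}

\section{Construction of Slow Networks}
We now show that the speed $\log K$ in Theorem \ref{thm:spread} can nearly be attained. All graph sequences in this section are fixed in advance and do not depend on the values of the nodes.

\subsection{An Attenuating Subnetwork}
A node of small value lowers the values of its neighbors, but its own value rises in the process. The rise is slight if the node also has many other neighbors of small value. The construction below uses this effect to employ the same node many times, with a rapidly decreasing sequence of degrees.

\begin{lem}[Attenuator]\label{lem:att}
Fix integers $L\ge3$ and $R\ge1$. For every sufficiently large integer $\gamma$, there is a number $\sigma$, with
\begin{equation}\label{eq:sigma}
\log^*\sigma=O_{L,R}\big(\gamma^{(L+1)/(L-1)}\big),
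\end{equation}
for which the following holds. Let $C$ be a set of any size whose values at time $0$ are at most $z+1$. Suppose that further nodes can be recruited, each having value at most $z$ when it is recruited. Then there is a graph sequence that recruits at most $\sigma+2t/R$ nodes up to time $t$, and under which
\begin{equation}\label{eq:att}
\boxed{x_k(t)\le z+\gamma^{1-t}}
\end{equation}
for every $t$ and every node that belongs to $C$ or has been recruited. This remains true if, at any steps, the nodes are given additional neighbors whose current values are at most $z$.
\end{lem}
\begin{proof}
By subtracting a constant, we may take $z=0$. Let
\[
\beta=(2\gamma^2)^{1/(L-1)},\quad \kappa=\lceil2\gamma\beta\rceil,\quad \Lambda=\kappa R,\quad p=2\gamma L,\quad \epsilon_0=\frac1{4\gamma^2}.
\]
For $d=1,\ldots,\Lambda$, define successively
\[
b_d=\Big\lceil\frac{2p\gamma^2}{\epsilon_{d-1}}\Big\rceil,\qquad \omega_d=R\Lambda b_d,\qquad \epsilon_d=\tfrac12\,\epsilon_{d-1}\gamma^{-\omega_d-1}.
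\]
The nodes have four roles:
\begin{enumerate}
\item The \emph{load} consists of $C$ and of all nodes that have retired from other roles.
\item The $p$ \emph{carriers} are recruited at time $0$ and form $L$ teams of size $2\gamma$. Team number $t\bmod L$ is on duty at step $t$.
\item There are $\kappa$ \emph{hubs}. Each has a stage, which decreases by one in every step. At time $0$, hubs are recruited with stages $R,2R,\ldots,\Lambda$. When a hub reaches stage $0$, it retires and a new hub of stage $\Lambda$ is recruited.
\item For each $d=1,\ldots,\Lambda$, the $d$th \emph{ballast} consists of $b_d$ nodes. It is recruited at time $0$, and it is retired and replaced every $\omega_d$ steps.
\end{enumerate}
At each step, every load node is joined to all carriers on duty. Every other carrier is joined to all hubs. A hub of stage $d$ is also joined to all nodes of the $d$th ballast. With $\sigma=p+\kappa+\sum_db_d$, the number of recruits up to time $t$ is at most
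\[
\sigma+t/R+\sum_db_dt/\omega_d=\sigma+2t/R.
\]

Let $X_t=\gamma^{-t}$. We verify by induction the following upper bounds at time $t$:
\[
\begin{array}{ll}
X_t&\text{for the load},\\
\beta^jX_t/(2\gamma)&\text{for a carrier next on duty at step $t+j$, where $0\le j<L$},\\
\epsilon_dX_t&\text{for a hub of stage $d$},\\
\epsilon_dX_s&\text{for a node of the $d$th ballast recruited at time $s$}.
\end{array}
\]
They hold at time $0$ and for every new recruit. The carrier bounds are at most $\gamma X_t$. Since $t-s\le\omega_d$, the ballast bound satisfies
\begin{equation}\label{eq:ballast}
\epsilon_dX_s\le\epsilon_d\gamma^{\omega_d}X_t=\tfrac12\,\epsilon_{d-1}X_{t+1}.
\end{equation}
In particular, the four bounds imply (\ref{eq:att}), and retiring nodes satisfy the bound for the load. After step $t$, the values are as follows:
\begin{itemize}
\item A load node has value at most $2X_t/(2\gamma+1)\le X_{t+1}$.
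\item A carrier that was on duty has value at most $X_t=\beta^{L-1}X_{t+1}/(2\gamma)$.
\item A carrier with $j\ge1$ has value at most
\[
\frac{\beta^jX_t}{2\gamma\kappa}+\epsilon_0X_t\le\frac{(\beta^{j-1}+1)X_t}{4\gamma^2}\le\frac{\beta^{j-1}X_{t+1}}{2\gamma}.
\]
\item A hub that had stage $d$ receives at most $p\gamma X_t/b_d\le\frac12\epsilon_{d-1}X_{t+1}$ from the carriers. Its other neighbors, including itself, obey the bound (\ref{eq:ballast}). Its value is thus at most $\epsilon_{d-1}X_{t+1}$.
\item A ballast node keeps its bound, since $\epsilon_dX_t\le\epsilon_dX_s$.
\end{itemize}
Including additional nonpositive numbers in an average preserves any positive upper bound. This completes the induction, also in the presence of additional neighbors.

It remains to bound $\sigma$. Let $u_d=1/\epsilon_d\ge4\gamma^2$, and note that $\Lambda=O_R(\gamma^2)$. For large $\gamma$, we have $b_d\le u_{d-1}^3$, $\omega_d\le u_{d-1}^5$, and $u_d\le\exp(u_{d-1}^6)$. Hence $u_d^7\le\exp(u_{d-1}^7)$ and $\sigma\le u_\Lambda^7$. It follows that $\log^*\sigma\le\Lambda+\log^*(u_0^7)$, which gives (\ref{eq:sigma}).
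\end{proof}

\subsection{Maintaining Connectivity}
As in the rotating star of \cite{AKL,OT13}, we keep the network connected by repeatedly joining one node of small value to all others. Attenuators then restore the nodes that have been used in this way.

\begin{thm}[Slow networks]\label{thm:slow}
Fix $B\ge1$ and $0<\eta<1$, and let $n$ be sufficiently large. There is a graph sequence on $n$ nodes in which, at the first step of every window, a designated node called the port is adjacent to all others, and which has the following property. Let all $n$ nodes start at value $0$, and let each port be joined, during its step, to arbitrary outside nodes with values in $[0,1]$. Then at every time
\[
t\le(\log^*n)^{(1-\eta)nB},
\]
at least one of the $n$ nodes has value at most $1/5$.
\end{thm}
\begin{proof}
Fix a large integer $L$, and set
\[
R=2BL^2,\qquad \gamma=\big\lfloor(\log^*n)^{(L-2)/(L+1)}\big\rfloor,\qquad \tau=\lfloor n/(L+3)\rfloor.
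\]
By (\ref{eq:sigma}), $\log^*\sigma=o(\log^*n)$, so that $\sigma\le\log n$ for large $n$.

Group the windows into epochs of $\tau$ windows each, numbered from $0$. Initially, all nodes belong to a \emph{pool}. In each window, one node leaves the pool, serves as the port, and then waits until the end of the epoch. The $\tau$ waiting nodes then become the set $C$ of a new attenuator. This attenuator runs for $L$ epochs and recruits from the pool, after which all its nodes return to the pool. The only edges between distinct nodes are those of the ports and of the attenuators.

Each attenuator holds at most $\tau+\sigma+2L\tau B/R=\tau+\sigma+\tau/L$ nodes, and at most $L$ attenuators run at any time. At most $(L+2)\tau+L\sigma<n$ nodes are therefore outside the pool. The schedule is thus well defined, and the pool is never empty.

Let $\xi=\gamma^{1-L\tau B}$. We claim that all pool nodes have value at most $i\xi$ throughout epoch $i$. A pool node averages only with itself and possibly with the port, which has just left the pool. The bound therefore persists within an epoch, and it holds in epoch $0$.

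Assume that it holds up to epoch $i$, and consider an attenuator that stops at the end of that epoch. Its recruits and its additional neighbors, the ports, had values at most $i\xi$ when they were used. Its initial load had values at most one, since all values remain in $[0,1]$. By Lemma \ref{lem:att} with $z=i\xi$, its nodes return with values at most $(i+1)\xi$. This proves the claim.

The pool values are consequently at most $1/5$ at all times $t\le1/(5\xi)$. Finally,
\[
\log\frac1{5\xi}=(1+o(1))\,\frac{L}{L+3}\cdot\frac{L-2}{L+1}\cdot nB\log\log^*n,
\]
and it suffices to choose $L$ large in terms of $\eta$.
\end{proof}

\section{Worst-Case Behavior of the Network}
Theorems \ref{thm:spread} and \ref{thm:slow} together determine all three measures of performance.

\begin{thm}[Convergence, hitting, and cover times]\label{thm:main}
For every fixed $B\ge1$, as $N\to\infty$,
\begin{equation}
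\boxed{T_{\rm con}(N,B)=(\log^*N)^{(1/2+o(1))NB}}
\end{equation}
and
\begin{equation}
\boxed{T_{\rm hit}(N,B)=(\log^*N)^{(1+o(1))NB},\qquad T_{\rm cov}(N,B)=(\log^*N)^{(1+o(1))NB}}
\end{equation}
\end{thm}
\begin{proof}
Fix $0<\eta<1$. For the upper bounds, let $T$ be as in (\ref{eq:spread}), and write $\alpha=(\log^*N)^{-(1+\eta)T}$.

\emph{Upper bound on $T_{\rm con}$.} Normalize a nonconstant $x(0)$ to have minimum $0$ and maximum $1$. After replacing $x$ by $1-x$ if necessary, at least half of its entries are at least $1/2$. Theorem \ref{thm:spread}, applied to $2x$ with $n=\lfloor N/2\rfloor$, gives
\[
\operatorname{osc}x(T)\le(1-\alpha/2)\operatorname{osc}x(0).
\]
Since $T$ is a multiple of $B$, the argument can be repeated. Hence $T_{\rm con}\le T\lceil2/\alpha\rceil$.

\emph{Upper bounds on $T_{\rm hit}$ and $T_{\rm cov}$.} The $T$-step transition matrix of the walk is $P_0P_1\cdots P_{T-1}$. Its $l$th column is obtained by running (\ref{eq:rule}) from the $l$th basis vector on the graphs in reverse order. The reversed sequence is also $B$-connected. By Theorem \ref{thm:spread} with $n=N-1$, every entry is at least $\alpha$. The same holds for each later group of $T$ steps. Waiting for the nodes one after another at multiples of $T$ gives $T_{\rm hit}\le T_{\rm cov}\le NT/\alpha$.

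\emph{Lower bound on $T_{\rm con}$.} Split the nodes into two groups of sizes $\lfloor N/2\rfloor$ and $\lceil N/2\rceil$, with initial values $0$ and $1$. Run the sequence of Theorem \ref{thm:slow} in each group, and join the two ports. The resulting sequence is $B$-connected. We apply the theorem to $x$ in the first group and to $1-x$ in the second. With $n=\lfloor N/2\rfloor$, we find that $\operatorname{osc}x(t)\ge3/5$ for all $t\le(\log^*n)^{(1-\eta)nB}$.

\emph{Lower bounds on $T_{\rm hit}$ and $T_{\rm cov}$.} Use Theorem \ref{thm:slow} on the first $n=N-1$ nodes. Join every port to node $N$, and hold the value of node $N$ at one. By induction on $t$, the value $x_k(t)$ is the probability that a walk started at $k$ visits node $N$ while moving through $G_{t-1},\ldots,G_0$ in this order. Let $t$ be the largest multiple of $B$ allowed by the theorem. The reversed sequence, continued by complete graphs, is $B$-connected. From some starting node, the walk avoids node $N$ for $t$ steps with probability at least $4/5$. Hence $T_{\rm cov}\ge T_{\rm hit}\ge4t/5$.

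We now take logarithms and use $\log\log^*n\sim\log\log^*N$ for $\lfloor N/2\rfloor\le n\le N$. The result follows by letting $N\to\infty$ and then $\eta\to0$.
\end{proof}

Table \ref{tab} compares the result with the earlier bounds. The factor of two between its rows arises because a slow consensus must protect two groups of nodes from each other. A slow walk needs to protect only one group, which can contain all nodes except the target.

\begin{table}[h]
\centering
\caption{Logarithm of the worst-case times when every graph is connected ($B=1$)}\label{tab}
\begin{tabular}{|c|c|c|c|}
\hline
&Earlier lower bound&Earlier upper bound&Theorem \ref{thm:main}\\
\hline\hline
Convergence&$\Omega(N)$ \cite{OT13}&$O(N\log N)$ \cite{OT13,Chazelle}&$(\frac12+o(1))N\log\log^*N$\\
\hline
Hitting and cover&$\Omega(N)$ \cite{AKL}&$O(N\log N)$ \cite{AKL}&$(1+o(1))N\log\log^*N$\\
\hline
\end{tabular}
\end{table}

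\section{Concluding Remarks}
We determined, to leading order in the exponent, the worst-case convergence time of equal-neighbor averaging over undirected time-varying networks, together with the hitting and cover times of the associated walk. Degree fluctuations make these times superexponential, with a base that grows only as a power of $\log^*N$. The statements are asymptotic, and the construction outperforms the rotating star only at sizes far beyond the reach of simulation. They also treat $B$ as fixed. The worst case when $B$ grows with $N$ is not determined here.

\begin{thebibliography}{99}
\bibitem{Vicsek} T. Vicsek, A. Czir\'ok, E. Ben-Jacob, I. Cohen, and O. Shochet, ``Novel type of phase transition in a system of self-driven particles,'' \emph{Phys. Rev. Lett.}, vol. 75, 1995.
\bibitem{JLM} A. Jadbabaie, J. Lin, and A. S. Morse, ``Coordination of groups of mobile autonomous agents using nearest neighbor rules,'' \emph{IEEE Trans. Autom. Control}, vol. 48, 2003.
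\bibitem{TBA} J. N. Tsitsiklis, D. P. Bertsekas, and M. Athans, ``Distributed asynchronous deterministic and stochastic gradient optimization algorithms,'' \emph{IEEE Trans. Autom. Control}, vol. 31, 1986.
\bibitem{AKL} C. Avin, M. Kouck\'y, and Z. Lotker, ``How to explore a fast-changing world (cover time of a simple random walk on evolving graphs),'' in \emph{Proc. ICALP}, 2008. Journal version: ``Cover time and mixing time of random walks on dynamic graphs,'' \emph{Random Struct. Algorithms}, vol. 52, 2018.
\bibitem{LO} H. J. Landau and A. M. Odlyzko, ``Bounds for eigenvalues of certain stochastic matrices,'' \emph{Linear Algebra Appl.}, vol. 38, 1981.
\bibitem{OT09} A. Olshevsky and J. N. Tsitsiklis, ``Convergence speed in distributed consensus and averaging,'' \emph{SIAM J. Control Optim.}, vol. 48, 2009; arXiv:math/0612682.
\bibitem{OT13} A. Olshevsky and J. N. Tsitsiklis, ``Degree fluctuations and the convergence time of consensus algorithms,'' \emph{IEEE Trans. Autom. Control}, vol. 58, 2013; arXiv:1104.0454.
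\bibitem{SZ} T. Sauerwald and L. Zanetti, ``Random walks on dynamic graphs: Mixing times, hitting times, and return probabilities,'' in \emph{Proc. ICALP}, 2019; arXiv:1903.01342.
\bibitem{SS} N. Shimizu and T. Shiraga, ``Reversible random walks on dynamic graphs,'' arXiv:2102.08002, 2021.
\bibitem{Chazelle} B. Chazelle, ``A sharp bound on the $s$-energy and its applications to averaging systems,'' \emph{IEEE Trans. Autom. Control}, vol. 64, 2019; arXiv:1802.01207.
\bibitem{Riesz} F. Riesz, ``Sur un th\'eor\`eme de maximum de MM. Hardy et Littlewood,'' \emph{J. London Math. Soc.}, vol. 7, 1932.
\end{thebibliography}

\end{document}
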